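# Does $z_L$ tell a conductor from an insulator?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The twist amplitude $z_L$ is expected to vanish in conductors and to reach unit modulus in insulators. We derive both limits from the optical conductivity, for pure phases of lattice chains with arbitrary finite-range interactions and disorder, without assuming a gap. A positive Drude weight $D$ forces $z_L\to0$. Bounded compressibility and a mild bound on the low-frequency conductivity force $|z_L|\to1$. If the polarizability is bounded, the approach is $1-\xi/L$, and we determine $\xi$ exactly. On a ring, Kohn's stiffness obeys $D_L\le(1-|z_L|^2)D+o(1)$. In two dimensions, a nonzero dc conductivity already forces $z_L\to0$.

***Introduction.*** Conduction is a property of excitations, yet it has long been believed that it can be read from the geometry of the ground state. This belief raises concrete questions. Can a ballistic conductor have a well-defined polarization? Does an insulator need a gap in order to be localized? Which response coefficient measures its localization? We address them for general interacting lattice models.

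Kohn related conduction to the curvature $D_L$ of the ground-state energy under a vector potential [1]. Resta and Sorella [2] and Aligia and Ortiz [3] later proposed the indicator

$$z_L=\langle U_L\rangle,\qquad U_L=\exp\Big(i\alpha\sum_{x=1}^L x\,n_x\Big),\qquad \alpha=\frac{2\pi q}{L},\tag{1}$$

where $q$ is a nonzero integer. Ortiz and Aligia [4] argued that $z_L\to0$ for Fermi liquids, Luttinger liquids and BCS states. They obtained $|z_L|\to1$ for determinants of localized orbitals and, perturbatively, for correlated insulators. They also found the law $1-\xi/L$ in the Hubbard chain. They left open the case with both disorder and correlations. Souza, Wilkens and Martin, following Kudinov, related polarization fluctuations to an integral of the conductivity [5].

Rigorous progress has concentrated on gapped systems. Tasaki [6] proved $|z_L|\to1$ for a unique gapped ground state, using the Lieb–Schultz–Mattis estimate [7]. Degenerate ground states and other twists are treated in Refs. [8,9]. These results cover neither Anderson insulators nor the half-filled Hubbard chain, whose spin sector is gapless. For conductors there are field-theoretical and model calculations [10]. Tada [8] gave a general argument for translation-invariant systems with no charge gap, but it exchanges a derivative with the thermodynamic limit without an estimate. We know of no earlier proof that conduction implies $z_L\to0$.

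We prove the following, allowing interactions and disorder together:

a) a chain with a Drude peak has $z_L\to0$;

b) a gapless insulator has $|z_L|\to1$, with an exact $1/L$ coefficient, under hypotheses on its linear response;

c) on a ring, $|z_L|^2$ limits the fraction of the Drude weight that Kohn's formula can detect;

d) in two dimensions, $z_L$ also vanishes for dirty metals.

In a) and b) the twist acts on a segment of the infinite chain, as in Ref. [6]. The distinction matters, because a) fails on a ring without a further hypothesis.

***General Framework.*** We set $\hbar=e=1$. Each site $x\in\mathbb Z$ carries a finite-dimensional space and an integer-valued charge $n_x$. A *local operator* has finite support and conserves charge. For fermions it is also even.

Disorder is a probability space on which translations act ergodically, with average $\mathbb E$. This includes clean, periodic and quasiperiodic chains. A *local field* $a=(a_x)$ is the family of translates of a local operator $a_0$. The operator may depend measurably on the disorder, with fixed support and bounded norm, and translations shift the disorder too. The Hamiltonian is $H=\sum_xh_x$, with $h$ a Hermitian local field. We write $\dot A=i[H,A]$ and $A(t)$ for the time evolution. The letter $C$ denotes constants independent of $L$.

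Fix a translation-covariant family of ground states $\langle\cdot\rangle$. Each is represented by a vector $\Psi$ and an excitation Hamiltonian $\hat H\ge0$ with $\hat H\Psi=0$. We assume a *pure phase*, meaning that for all local fields

$$\mathbb E\,\big|\langle a_0b_x\rangle-\langle a_0\rangle\langle b_x\rangle\big|\to0\qquad(|x|\to\infty).\tag{2}$$

No rate is required, and (2) is automatic when each sample is in a pure state [11]. If translations are spontaneously broken, the position of the pattern is counted among the disorder variables. By (2) and the ergodic theorem, local fields self-average:

$$\mathbb E\,\Big\|\Big(\frac1L\sum_{x=1}^La_x-\mathbb E\langle a_0\rangle\Big)\Psi\Big\|^2\to0.\tag{3}$$

We use the Lieb–Robinson bound [12] in the following form. There is $v>0$ such that, for each local field $b$, some local operator $b^{r,t}$ supported in $[-r,r]$ satisfies

$$\|b_0(t)-b^{r,t}\|\le C_b\,e^{v|t|-r}.\tag{4}$$

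Let $\mathcal L$ be the space of quasi-local fields, those approximable by local fields of range $r$ with error smaller than any power of $1/r$. It is preserved by time evolution and by time differentiation.

Put $X_x=\sum_{y>x}n_y$. Its commutator with a local operator $A$ is local, and vanishes unless $A$ acts on both sides of the bond $(x,x+1)$. The sum $[A,X]=\sum_x[A,X_x]$ is the commutator with the position operator. The current is the local field $j_x=\dot X_x$, and we set $X_x(t)=X_x+\int_0^tj_x(s)\,ds$. Kubo's response to an electric pulse is

$$\Phi(t)=\mathbb E\langle i[j_0(t),X]\rangle=\int e^{i\omega t}\mu(d\omega),\qquad \mathrm{Re}\,\sigma(\omega)\,d\omega=\pi\mu(d\omega).\tag{5}$$

We will see that $\mu$ is a finite, positive, even measure. Define

$$D=\mu(\{0\}),\qquad g=\int\frac{\mu(d\omega)}{2|\omega|},\qquad W(\eta)=\int\frac{\eta^2\,\mu(d\omega)}{\eta^2+\omega^2}.\tag{6}$$

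Here $D$ is the Drude weight and $g\in[0,\infty]$ is the quantum metric per site of Ref. [5]. The function $W(\eta)$ is a smoothed optical weight below frequency $\eta$, and $W(0^+)=D$.

Our main tool is the geometry defined by energy cost. For quasi-local operators let

$$(A,B)=\mathbb E\langle[A^\dagger,[H,B]]\rangle=\mathbb E\big[\langle A\Psi,\hat HB\Psi\rangle+\langle B^\dagger\Psi,\hat HA^\dagger\Psi\rangle\big].\tag{7}$$

This form is Hermitian and positive semidefinite, and $(\dot A,B)+(A,\dot B)=0$. If $A$ is Hermitian and $\rho_A$ is the averaged spectral measure of $\hat H$ in $A\Psi$, then

$$(A,A(t))=\int 2E\cos(Et)\,\rho_A(dE).\tag{8}$$

The double commutator in (7) also makes sense for the $X_x$, and it keeps the three properties just listed. To see this, replace $X_x$ by the local operator $X_x-R^{-1}\sum_{y=R+1}^{2R}X_y$. The subtracted average and its time derivative have pairings $O(1/R)$ among themselves. Their pairings with any fixed operator also vanish as $R\to\infty$.

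For $a,b\in\mathbb CX+\mathcal L$ define

$$Q_k(a,b)=\sum_xe^{ikx}(a_x,b_0),\qquad Q=Q_0.\tag{9}$$

The sum converges absolutely. It is the limit of $R^{-1}\big(\sum_1^Re^{-ikx}a_x,\sum_1^Re^{-ikx}b_x\big)$, so $Q_k$ is positive semidefinite and invariant under time evolution.

Removing the null vectors of $Q$ and completing gives a Hilbert space $\mathcal H$. In it, $X$ and the local fields span a dense subspace, and time evolution is a strongly continuous unitary group $e^{it\Omega}$. By definition,

$$Q(X,a)=\mathbb E\langle i[\dot a_0,X]\rangle.\tag{10}$$

Hence $\Phi(t)=Q(X,X(t))$, and $\mu$ is the spectral measure of $X$. It is even because $\Phi$ is real. If $\Pi$ projects onto $\ker\Omega$, then $D=Q(X,\Pi X)$.

This construction is modelled on the spaces of extensive observables used in hydrodynamics [13], with (7) replacing the thermal covariance. The variational formula below is akin to those for diffusion constants [13] and to Leggett's bound [14].

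**Lemma.** *$\Pi b=0$ for every $b\in\mathcal L$. Moreover, with the infimum taken over Hermitian local fields,*

$$D=\inf_b\,Q(X-b,X-b).\tag{11}$$

*Proof.* It suffices to take $b$ local and Hermitian. Choose a smooth real $f$ supported in $[-1,1]$ with integral one, and put $b^T=\int f(s)\,b(sT)\,ds$. By the spectral theorem, $b^T\to\Pi b$ as $T\to\infty$.

Apply (4) to $b$ and $\dot b$ with $r=|x|/3$. This gives $|(b^T_x,b^T_0)|\le Ce^{vT-|x|/3}$, which we use for $|x|>4vT$. For the other $x$, Cauchy–Schwarz gives $|(b_x^T,b_0^T)|\le(b_0^T,b_0^T)$. Therefore

$$Q(b^T,b^T)\le(8vT+1)\int2E\,|\hat f(TE)|^2\rho_{b_0}(dE)+o(1).$$

The function $TE|\hat f(TE)|^2$ is uniformly bounded and tends to zero for every $E\ge0$. Dominated convergence gives $\Pi b=0$. One dimension is essential here, since the light cone must contain only $O(T)$ sites.

It follows that $Q(X-b,X-b)\ge Q(\Pi X,\Pi X)=D$. Conversely, $X-X^T$ is a Hermitian element of $\mathcal L$, and $X^T\to\Pi X$. Truncating $X-X^T$ proves (11). ∎

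Thus $D$ is the squared distance from the position operator to the local observables. We now show that this distance is zero unless $z_L$ vanishes.

**Theorem 1 (conductors).** *If $D>0$, then $\mathbb E|z_L|^2\to0$ for every $q\ne0$.*

*Proof.* Write $U=U_L$. Since $e^{2\pi iqn_y}=1$, conjugation by $U$ equals conjugation by $e^{i\alpha Y}$, where $Y=\sum_{x=0}^{L-1}X_x$. For any local field $m$,

$$U^\dagger m_xU=m_x+i\alpha[m_x,Y]+O(\alpha^2)$$

in norm, and only $L+O(1)$ of the $m_x$ are changed. We draw two consequences.

First, the linear terms cancel in $[U^\dagger,[H,U]]=U^\dagger HU+UHU^\dagger-2H$, so this operator has norm $O(1/L)$ [7]. Let $c^L$ be the local field with $c^L_0=\bar z_LU$. The sum (9) for $Q(c^L,c^L)$ has $O(L)$ nonzero terms. Each is bounded by $(c_0^L,c_0^L)=O(1/L)$. So the sequence $c^L$ is bounded in $\mathcal H$.

Second, let $a$ be a combination of $X$ and a local field, and put $M=\sum_x\dot a_x$. Except for $O(1)$ terms near the ends of the segment, $Y$ may be replaced by $X$. Thus

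$$U^\dagger MU-M=\frac{2\pi q}{L}\sum_{x=1}^Li[\dot a_x,X]+O(1/L).$$

Now use $[U^\dagger,M]=(U^\dagger MU-M)U^\dagger$, together with (3) and (10):

$$\mathbb E\,z_L\langle[U^\dagger,M]\rangle=2\pi q\,Q(X,a)\,\mathbb E|z_L|^2+o(1).\tag{12}$$

The left side equals $iQ(c^L,a)$. Because $c^L$ is bounded, the relation

$$iQ(c^L,a)-2\pi q\,Q(X,a)\,\mathbb E|z_L|^2\to0$$

extends by density to every $a\in\mathcal H$. Take $a=\Pi X$. The first term vanishes by the Lemma, and $Q(X,\Pi X)=D$. Hence $D\,\mathbb E|z_L|^2\to0$. ∎

To treat insulators, let $G$ be a real, nonrandom, finitely supported function. Put $\delta n_x=n_x-\langle n_x\rangle$ and $n(G)=\sum_xG_x\delta n_x$. The static susceptibility is $\chi(G)=2\int E^{-1}\rho_{n(G)}(dE)$. We say that the *compressibility* or the *polarizability* is bounded if, respectively,

$$\chi(G)\le\kappa\sum_xG_x^2\qquad\text{or}\qquad\chi(G)\le\chi_0\sum_x(G_{x+1}-G_x)^2\tag{13}$$

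for all $G$. The second condition implies the first. Neither requires a gap.

**Theorem 2 (insulators).** *(a) If the compressibility is bounded and*

$$\int_0^1\sqrt{W(\eta)}\;\frac{d\eta}{\eta}<\infty,\tag{14}$$

*then $\mathbb E|z_L|^2\to1$.*

*(b) In every pure phase, $\liminf L\,\mathbb E(1-|z_L|^2)\ge4\pi^2q^2g$. If the polarizability is bounded, then $g<\infty$ and*

$$\lim_{L\to\infty}L\,\mathbb E\big(1-|z_L|^2\big)=4\pi^2q^2g.\tag{15}$$

Condition (14) is only slightly stronger than $D=0$. It holds, for example, if $W(\eta)=O(|\ln\eta|^{-2-\epsilon})$ for some $\epsilon>0$.

*Proof.* In Steps 1–4 the compressibility is bounded.

*Step 1: spectral representation.* Let $\mu_k$ be the positive measure whose Fourier transform is $Q_k(X,X(t))$. It is weakly continuous in $k$, has bounded mass, and $\mu_0=\mu$. The numbers $(X_x,X_0(t))$ are real, so $\mu_{-k}$ is the reflection of $\mu_k$. Define the even functions

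$$g(k)=\int\frac{\mu_k(d\omega)}{2|\omega|},\qquad s(k)=\int\frac{\mu_k(d\omega)}{\omega^2},\qquad\epsilon_k=2|\sin(k/2)|.$$

Since $n_x=X_{x-1}-X_x$,

$$(n(G),n(G)(t))=\int_{-\pi}^{\pi}\frac{dk}{2\pi}|\hat G(k)|^2\epsilon_k^2\,Q_k(X,X(t)).$$

Compare this with (8). By (13), $\rho_{n(G)}$ has no atom at zero, so

$$\mathbb E\langle n(G)^2\rangle=\int\frac{dk}{2\pi}|\hat G|^2\epsilon_k^2\,g(k),\qquad\chi(G)=\int\frac{dk}{2\pi}|\hat G|^2\epsilon_k^2\,s(k).\tag{16}$$

The two conditions (13) therefore read $\epsilon_k^2s(k)\le\kappa$ and $s(k)\le\chi_0$, for almost every $k$.

*Step 2: an integrable $g(k)$ implies localization.* We adapt an argument of Aizenman, Goldstein and Lebowitz [15] to quenched disorder. The $n_x$ commute, so together with the disorder they form a classical stationary process. By (16), $\delta n_x$ has spectral density $\epsilon_k^2g(k)$. If $g(k)$ is integrable, we can divide by $e^{-ik}-1$ in the spectral representation of this process. We obtain a real, stationary, square-integrable sequence $P_x$ with spectral density $g(k)$ and

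$$\delta n_x=P_{x-1}-P_x.$$

Put $w_x=e^{2\pi iqP_x}$. Because the charges are integers, $w_y/w_0$ is a phase that depends only on the disorder. Thus, for every $y$,

$$1-|\langle w_0\rangle|^2=\big|\langle\bar w_0w_y\rangle-\langle\bar w_0\rangle\langle w_y\rangle\big|.$$

Now $w_0$ is a mean-square limit of bounded functions of the disorder and finitely many charges. By (2), the average of the right side tends to zero as $y\to\infty$. Hence $w_x$ is a constant in almost every sample.

Summation by parts gives $\sum_1^Lx\,\delta n_x=\sum_0^{L-1}P_x-LP_L$. Consequently $|z_L|=|\langle e^{iZ}\rangle|$, with $Z=\alpha\sum_0^{L-1}P_x$. Since $1-|\langle e^{iZ}\rangle|^2\le\langle Z^2\rangle$,

$$\mathbb E(1-|z_L|^2)\le\alpha^2\int\frac{dk}{2\pi}\,\frac{\sin^2(kL/2)}{\sin^2(k/2)}\,g(k).\tag{17}$$

The right side tends to zero by dominated convergence.

*Step 3: proof of (a).* The quantity $|(X_x,X_0(t))|$ is at most $(X_0,X_0)$. By (4), applied to $j$ and summed over ranges $r\ge|x|$, it is also at most $Ce^{v|t|-|x|/2}$. Therefore

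$$\big|\mathrm{Re}\,Q_k(X,X(t))-\Phi(t)\big|\le\frac{k^2}2\sum_xx^2|(X_x,X_0(t))|\le Ck^2(1+|t|)^3.$$

Integrate against $\eta e^{-\eta t}$ over $t>0$. For $\eta\le2$ this gives

$$\mu_k([-\eta,\eta])\le2W(\eta)+Ck^2\eta^{-3}.$$

Splitting the integral for $g(k)$ at $|\omega|=\eta$ and using Cauchy–Schwarz,

$$2g(k)\le\sqrt{\mu_k([-\eta,\eta])\,s(k)}+C/\eta.$$

With $\eta=|k|^{1/2}$ and $s(k)\le\kappa/\epsilon_k^2$, we find for almost every $k$

$$g(k)\le C|k|^{-1}\sqrt{W(|k|^{1/2})}+C|k|^{-3/4}.\tag{18}$$

This is integrable under (14), and Step 2 proves (a).

*Step 4: the upper bound in (15).* The function $s(k)$ is lower semicontinuous, so bounded polarizability gives $s(k)\le\chi_0$ for every $k$. Frequencies $|\omega|<\eta$ then contribute at most $\eta\chi_0/2$ to $g(k)$. By weak continuity of $\mu_k$, the function $g(k)$ is finite and continuous, with $g(0)=g$. Fejér's theorem applied to (17) gives $\limsup L\,\mathbb E(1-|z_L|^2)\le4\pi^2q^2g$.

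*Step 5: the lower bound.* Suppose that $L\,\mathbb E(1-|z_L|^2)\to\Lambda<\infty$ along a subsequence. Then $\mathbb E|z_L|^2\to1$ along it, and $D=0$ by Theorem 1.

Let $b$ be a Hermitian local field and $B=\sum_{x=-r}^{L+r}b_x$. Fix $r$ so large that $\dot B$ can replace $M$ in (12). Subtracting $\bar z_L$ from $U^\dagger$ inside the commutator gives

$$|\langle[U^\dagger,\dot B]\rangle|\le2\,\|\dot B\Psi\|\sqrt{1-|z_L|^2}.$$

Let $\nu_L$ be the measure with Fourier transform $L^{-1}(B,B(t))$. This transform converges to $Q(b,b(t))$, and the second moments $L^{-1}(\dot B,\dot B)$ are bounded. So, by (8),

$$L^{-1}\mathbb E\|\dot B\Psi\|^2=\tfrac12\int|\omega|\,\nu_L(d\omega)\to\tfrac12Q(b,|\Omega|b).$$

Equation (12) and Cauchy–Schwarz now give

$$4\pi^2q^2\,Q(X,b)^2\le2\Lambda\,Q(b,|\Omega|b).$$

This extends to Hermitian $b\in\mathcal L$, because truncations of $b$ converge in $\mathcal H$ together with their time derivatives.

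Take $b=F(\Omega)X$, where $F$ is smooth, even, compactly supported away from zero, and $0\le F\le1/|\omega|$. This $b$ is an integral of $X(t)-X$ against a real Schwartz function, so it is Hermitian and lies in $\mathcal L$. Since $|\omega|F^2\le F$, we get $\Lambda\ge2\pi^2q^2\int F\,d\mu$. Letting $F\uparrow1/|\omega|$ and using $D=0$ gives $\Lambda\ge4\pi^2q^2g$. ∎

We turn to the ring geometry of Refs. [2–4]. The ring Hamiltonian consists of the $h_x$ supported in $[1,L]$ and a charge-conserving term, of bounded range and norm, that closes the seam. Let $\Psi_L$ be its ground state in a chosen charge sector, assumed nondegenerate. Expectations and $z_L$ now refer to $\Psi_L$, and $o(1)$ means convergence to zero in probability over the disorder.

The rings *approximate the phase* if (3) holds with $\Psi_L$ in place of $\Psi$, omitting terms that cross the seam. The constants $\mathbb E\langle a_0\rangle$ remain those of the infinite chain.

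A vector potential $\theta$ replaces each term $h$ by $e^{-i\theta X}he^{i\theta X}$, computed with a local coordinate. The resulting Hamiltonian satisfies $H(\alpha)=U^\dagger HU$. Kohn's stiffness is $D_L=L^{-1}E_0''(0)$, where $E_0(\theta)$ is the ground-state energy.

**Theorem 3 (rings).** *(a) If the rings approximate the phase, then*

$$D_L\le(1-|z_L|^2)\,D+o(1).\tag{19}$$

*In particular, $z_L\to0$ whenever $D_L\to D>0$.*

*(b) Suppose instead that the second bound in (13) holds on the rings, uniformly in $L$. Let $U_r$ and $U_r'$ be the twists by $2\pi q$ on two opposite arcs of length $r\le L/4$. Then*

$$\mathbb E(1-|z_L|^2)\le\frac Cr+2\,\mathbb E\big|\langle U_r^\dagger U_r'\rangle-\langle U_r^\dagger\rangle\langle U_r'\rangle\big|.\tag{20}$$

*Thus $|z_L|\to1$ if correlations between opposite local operators decay, at any rate.*

Part (a) sharpens the inequality between the Kohn and bulk Drude weights noted by Takasan, Oshikawa and Watanabe [16]. Part (b) covers the disordered, correlated rings left open in Ref. [4], given these two insulating properties.

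*Proof.* (a) Fix a Hermitian local field $b$. Put $B=\sum_xb_x$, $D_b=Q(X-b,X-b)$ and $V=Ue^{-i\alpha B}$. Expand

$$e^{i\theta B}H(\theta)e^{-i\theta B}=H+\theta J+\tfrac12\theta^2\mathcal K+O(L\theta^3),\qquad J=i[H,X-B].$$

This family has the same spectrum as $H(\theta)$. Second-order perturbation theory gives

$$LD_L=\langle\mathcal K\rangle-2\sum_{n\ne0}\frac{|J_{n0}|^2}{E_n-E_0}.$$

Apply Cauchy–Schwarz to $\langle[J,V]\rangle=\sum_{n\ne0}(J_{0n}V_{n0}-V_{0n}J_{n0})$, with weights $E_n-E_0$. The result is Bogoliubov's inequality at zero temperature:

$$|\langle[J,V]\rangle|^2\le\big(\langle\mathcal K\rangle-LD_L\big)\,\langle[V^\dagger,[H,V]]\rangle.\tag{21}$$

Nested commutators of $H$ with $X$ and $B$, of any fixed order, have norm $O(L)$. Taylor's formula therefore gives $V^\dagger JV-J=i\alpha[J,X-B]+O(1/L)$. It also shows that each of

$$\mathcal K,\qquad i[J,X-B],\qquad\alpha^{-2}[V^\dagger,[H,V]]$$

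is, up to $O(1)$ in norm, the sum of a local field. Each sum equals $[X-B,[H,X-B]]$ except for the order of $X$ and $B$ in the mixed terms. Since $Q(X,b)=Q(b,X)$, all three fields have mean $D_b$.

Self-averaging gives $\langle[J,V]\rangle=2\pi qD_b\langle V\rangle+o(1)$. It also shows that $e^{-i\alpha B}$ acts on $\Psi_L$ as a phase, up to $o(1)$. Hence $|\langle V\rangle|=|z_L|+o(1)$, and (21) becomes

$$D_b^2|z_L|^2\le\big(D_b-D_L+o(1)\big)\big(D_b+o(1)\big)+o(1).$$

There is nothing to prove when $D_L<0$. Otherwise $0\le D_L\le\langle\mathcal K\rangle/L=D_b+o(1)$, which settles the case $D_b=0$. If $D_b>0$, division gives $D_L\le(1-|z_L|^2)D_b+o(1)$. By (11), $D_b$ can be taken arbitrarily close to $D$.

(b) Locality gives $(n(G),n(G))\le C\sum(G_{x+1}-G_x)^2$. By Cauchy–Schwarz and (13),

$$\mathbb E\langle n(G)^2\rangle\le\tfrac12\sqrt{\chi(G)\,(n(G),n(G))}\le C\sum(G_{x+1}-G_x)^2.$$

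The twists $U_L$ and $U_r$ have the same winding. Thus $U_L=e^{i\gamma}U_re^{in(G)}$, where $\gamma$ depends only on the disorder and $G$ is periodic with $\sum(G_{x+1}-G_x)^2\le4\pi^2q^2/r$. The same holds for $U_r'$, with a phase $\gamma'$.

Let $u,u_1,u_2$ be the components orthogonal to $\Psi_L$ of $U_L\Psi_L$, $e^{i\gamma}U_r\Psi_L$ and $e^{i\gamma'}U_r'\Psi_L$. Then $\mathbb E\|u-u_i\|^2\le C/r$. Averaging the two bounds $\|u\|^2\le2\|u_i\|^2+2\|u-u_i\|^2$ gives

$$1-|z_L|^2=\|u\|^2\le\|u_1-u_2\|^2+2|\langle u_1,u_2\rangle|+\sum_i\|u-u_i\|^2.$$

This proves (20). ∎

For the continuum Hamiltonian of Ref. [4], with any bounded periodic potential, (21) gives a bound at every finite size. Take $B=0$. Then $J$ is the total momentum, $\mathcal K=N$, $[J,U]=\alpha NU$ and $[U^\dagger,[H,U]]=\alpha^2N$. With $n_0=N/L$,

$$|z_L|^2+D_L/n_0\le1.\tag{22}$$

The hypothesis $D>0$ alone does not force $z_L\to0$ on a ring. For $q=1$, a free ring with a degenerate Fermi level has ground states $\Psi_L$ and $U\Psi_L$. A sufficiently weak impurity selects an equal-weight superposition, for which $|z_L|\to1/2$ (compare Ref. [17]).

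Finally, consider $L\times L$ tori that approximate a phase on $\mathbb Z^2$ in the same sense. Now $X$ and $U_L$ refer to the first coordinate, $j_x=i[h_x,X]$, and $D_L=L^{-2}E_0''(0)$. Equation (5) again defines $\mu$, and $D$ is the long-time average of $\Phi$. Differentiating (5) gives Kubo's formula

$$\sum_x\mathbb E\langle[j_x(t),j_0]\rangle=\int\omega e^{-i\omega t}\mu(d\omega),$$

so $\mu$ is even, and positive away from zero. Put $g_+=\int_{\omega>0}\mu(d\omega)/\omega$.

**Theorem 4 (two dimensions).** *With no assumption on the gap,*

$$|z_L|^2\le e^{-4\pi^2q^2g_+}+o(1).\tag{23}$$

*In particular, $z_L\to0$ if $\liminf_{\omega\downarrow0}\mathrm{Re}\,\sigma(\omega)>0$. Also, $z_L\to0$ if $D>0$ and $D_L$ is bounded below.*

Band insulators attain (23) [5,18], so the constant is optimal.

*Proof.* Take $F(\omega)=\int f(t)e^{-i\omega t}dt$ smooth and compactly supported in $(0,\infty)$, with $0\le F\le1/\omega$. We may assume $\int F\,d\mu>0$. With $J=\sum_xj_x$ and the torus dynamics, put

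$$\Gamma=L^{-1}\int f(t)J(t)\,dt.$$

This operator strictly lowers the energy, so $\Gamma\Psi_L=0$.

By the Lieb–Robinson bound, $L\Gamma$ is a sum of $L^2$ uniformly quasi-local terms. A nested commutator of $p$ factors $\Gamma,\Gamma^\dagger$ therefore has norm $O(L^{2-p})$. Up to $o(1)$ in norm, $[\Gamma,\Gamma^\dagger]$ and $U^\dagger\Gamma U-\Gamma$ are spatial averages of quasi-local fields. On $\Psi_L$ they act asymptotically as their means, which are respectively

$$\lambda=\int\omega F^2d\mu,\qquad\beta=2\pi q\int F\,d\mu.$$

In $\langle\Gamma^m\Gamma^{\dagger n}\rangle$, commute each $\Gamma$ to the right and each $\Gamma^\dagger$ to the left. What remains is a finite sum of products of nested commutators, and only powers of $[\Gamma,\Gamma^\dagger]$ survive as $L\to\infty$. Hence $\langle\Gamma^m\Gamma^{\dagger n}\rangle\to\delta_{mn}\,n!\,\lambda^n$. Next,

$$\Gamma U\Psi_L=U(U^\dagger\Gamma U-\Gamma)\Psi_L=\beta U\Psi_L+o(1).$$

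The vectors $\Gamma^{\dagger n}\Psi_L$ have bounded norms for each $n$, so induction gives $\langle\Gamma^nU\rangle=\beta^nz_L+o(1)$. Bessel's inequality for the unit vector $U\Psi_L$ yields, for each $R$,

$$|z_L|^2\sum_{n=0}^R\frac{(\beta^2/\lambda)^n}{n!}\le1+o(1).$$

Since $\beta^2/\lambda\ge4\pi^2q^2\int F\,d\mu$, letting $R\to\infty$ and $F\uparrow1/\omega$ proves (23). A positive dc conductivity makes $g_+$ infinite.

For the last claim, take instead $F(\omega)=F_1(\omega/\eta)$. Here $F_1$ is a smooth even bump supported in $[-1,1]$, with $0\le F_1\le F_1(0)=1$. Then $\Gamma$ is Hermitian, and Kohn's formula with the lower bound on $D_L$ gives

$$\mathrm{Var}\,\Gamma\le\eta L^{-2}\sum_{n\ne0}\frac{|J_{n0}|^2}{E_n-E_0}\le C\eta.$$

As before, $\langle[\Gamma,U]\rangle=\beta z_L+o(1)$. Hence $|\beta z_L|\le2\sqrt{C\eta}+o(1)$. Now let $\eta\to0$, so that $\beta\to2\pi qD$. ∎

***Application to Lattice models.*** A positive zero-temperature Drude weight has been established by rigorous renormalization for weakly interacting chains. These include nonintegrable spin chains and the repulsive Hubbard model away from half filling [19]. In a pure phase, Theorem 1 converts that property directly into $z_L\to0$.

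There is also a static test. By (16), the structure factor is $S(k)=\epsilon_k^2g(k)$. If the compressibility is bounded and $D=0$, then (18) gives $S(k)=o(|k|)$. So bounded compressibility and the Luttinger form $S(k)\ge c|k|$ at small $k$ imply $z_L\to0$, with no appeal to bosonization.

For a disordered interacting chain with $D=0$, condition (14) holds whenever $\mathrm{Re}\,\sigma(\omega)\le C|\omega|^{-p}$ near zero, with $p<1$. If the compressibility is bounded, even a finite dc conductivity would therefore give $|z_L|\to1$. In one dimension $z_L$ detects ideal conduction, whereas in two dimensions Ohmic conduction is enough to make it vanish.

For the half-filled Hubbard chain we take two standard properties as input, without proving them here. The phase is pure, and density fluctuations create only states above the Mott gap $\Delta$ of the Lieb–Wu solution [20]. Then $\chi(G)\le\Delta^{-2}(n(G),n(G))$, so the polarizability is bounded although the spin sector is gapless. For $q=1$, Eq. (15) gives

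$$|z_L|=1-\frac{\xi}{L}+o(1/L),\qquad\xi=2\pi\int_0^\infty\frac{\mathrm{Re}\,\sigma(\omega)}{\omega}\,d\omega.\tag{24}$$

This is the scaling law of Ref. [4], with its coefficient identified.

As a nonrigorous check, take repulsion $U_H$ and hopping $t_H$. The leading strong-coupling estimate $g\simeq4\ln2\,(t_H/U_H)^2$ gives $\xi\simeq0.86$ at $U_H/t_H=8$. The two fits to ring data in Ref. [4] give $0.80$ and $0.84$.

***Summary.*** In a chain, the Drude weight is the squared distance between the position operator and the local observables, measured in the energy metric. A nonvanishing twist amplitude provides local approximations to the position operator, and so excludes a Drude peak.

For pure phases with bounded compressibility, the two-valued criterion is thus established whenever the low-frequency optical weight either stays positive or satisfies (14). With bounded polarizability, the $1/L$ correction is exactly the conductivity integral (15). None of this requires a gap, translation invariance of the sample, or weak coupling. Equations (19), (20) and (23) give corresponding statements for rings and tori.

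We have not decided the marginal case in which $D=0$ but (14) fails. Nor have we obtained the decay exponent of $z_L$ in conductors, or the exact $1/L$ coefficient on rings.
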